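\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[proposition]{Question}

\def\BQ{\mathbb Q}
\def\A{\mathcal A}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\I{\mathcal I}
\def\J{\mathcal J}
\def\la{\lambda}
\def\s{\sigma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}

\begin{document}

\title[Morita's trace beyond the stable range]{Derivations of free Lie
algebras and Morita's trace beyond the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Morita conjectured that, in degrees at least two, the trace maps give the
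whole abelianization of the Lie algebra of positive derivations of a free
Lie algebra. In every rank, we prove this for all highest weights whose
last row is small compared with the square root of the first. We also
prove it for the free nilpotent-by-abelian Lie algebras, above a degree
which does not depend on the rank. The full conjecture remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a rational vector space of dimension $n\ge 2$, and let
$L=\bigoplus_{k\ge1}L_k$ be the free Lie algebra on $H$. The Johnson
homomorphisms of the automorphism group of a free group of rank $n$ take
their values in the graded Lie algebra
\[
\D=\Der^+(L)=\bigoplus_{k\ge1}\D_k,\qquad \D_k=\Hom(H,L_{k+1}),
\]
of derivations of positive degree. Each $\D_k$ is a sum of irreducible
$\GL(H)$-modules $V_\la$ whose highest weights satisfy
$\la_1\ge\dots\ge\la_n\ge-1$ and $\sum\la_i=k$.

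S.~Morita \cite{Mo1} constructed equivariant surjections
$\Tr:\D_k\to S^kH$ onto the symmetric powers of $H$ which vanish on
commutators. Write $H_1(\D)=\D/[\D,\D]$ and put
\begin{equation}
\E_k:=\ker\bigl(\Tr:H_1(\D)_k\to S^kH\bigr)\qquad(k\ge2).
\end{equation}
Morita's conjecture \cite{Mo2,MSS} is that $\E_k=0$. Rank two has to be
excepted. There $V_{(2,2)}$ occurs in $\D_4$, while $[\D_1,\D_3]$ consists
of inner derivations, and both $L_4$ and $\Lambda^2\D_2$ are sums of copies
of $V_{(3,1)}$.

The conjecture is known when the rank is large compared with the degree.
M.~Kassabov \cite{Ka} proved it for $k\le n(n-1)$, and Morita, T.~Sakasai
and M.~Suzuki \cite{MSS} gave a proof over the integers for $n\ge k+2$.
The work of V.~Dotsenko \cite{Do} on the higher homology of derivation
algebras also concerns the stable range. In fixed rank, R.~Bryant and
V.~Drensky \cite{BD} studied the corresponding $\GL(H)$-modules for free
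metabelian Lie algebras, in connection with the approximation of
automorphisms by tame ones.

In Kassabov's range one always has $\la_n\le n-1$. Our first result allows
$\la_n$ to be arbitrarily large compared with the rank.

\begin{theorem}\label{thm.1}
Let $n\ge2$ and $k\ge2$. If $V_\la$ occurs in $\E_k$, then $\la_n\ge0$ and
\[
\la_1<3(n-1)^2(\la_n+1)^2 .
\]
\end{theorem}

Since $k\le n\la_1$, it follows that, for each $n$ and each value of
$\la_n$, Morita's conjecture holds for all but finitely many $\la$. In a
counterexample of degree $k$, every row of $\la$ would be longer than
$\sqrt{k/(3n^3)}-1$.

The argument also gives information on all the weights at once. Let
$L'=[L,L]$, and let $L'=\gamma_1L'\supset\gamma_2L'\supset\cdots$ be its
lower central series. The quotient $L/\gamma_{j+1}L'$ is the free
(nilpotent of class $j$)-by-abelian Lie algebra on $H$; the case $j=1$ is
the metabelian one.

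\begin{theorem}\label{thm.2}
For $n\ge2$, $j\ge1$ and $k\ge5j^2$, the trace induces an isomorphism
\[
H_1\bigl(\Der^+(L/\gamma_{j+1}L')\bigr)_k
\buildrel\sim\over\longrightarrow S^kH .
\]
\end{theorem}

Equivalently, $\E_k$ is spanned by derivations with values in
$\gamma_{j+1}L'$, where $j=\lfloor\sqrt{k/5}\rfloor$.

These theorems fall short of the full conjecture. In particular,
Theorem \ref{thm.1} does not reach the weights whose rows have comparable
lengths, and for fixed $n$ and large $k$ these account for most of $\D_k$.

The main step is to show that a homomorphism $\D\to\BQ$ of sufficiently
high weight in one generator factors through the divergence with values in
cyclic words. This divergence is the cocycle of Alekseev--Torossian
\cite{AT}, and the trace studied by Enomoto--Satoh \cite{ES}. To our
knowledge, the idea of singling out a generator which occurs few times goes
back to \cite{Ka}. Recording the powers of one inner derivation by
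commuting variables is a standard device in the study of the depth
filtration of free Lie algebras. Apart from elementary representation
theory, the proofs use only Lazard elimination and the
Poincar\'e--Birkhoff--Witt theorem, for which see \cite{Re}.

\section{A reduction of Theorem \ref{thm.1}}

\subsection{Characters and the divergence}

Fix a basis $x_1,\dots,x_n$ of $H$. For a basis element $z$ and $f\in L$,
let $f\partial_z$ be the derivation which sends $z$ to $f$ and the other
basis elements to zero. Then
\begin{equation}\label{eq.bracket}
[g\partial_u,f\partial_z]
=(g\partial_u)(f)\,\partial_z-(f\partial_z)(g)\,\partial_u .
\end{equation}
The weight of $f\partial_z$ is the multidegree of $f$ minus that of $z$.

By a {\em character of weight $\la$} we mean a linear form $\phi$ on $\D$
which vanishes
\begin{itemize}
\item on all the weight spaces other than that of weight $\la$;
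\item on $[\D,\D]$;
\item on $[x_l\partial_{x_i},\D]$ for all $i<l$.
\end{itemize}
Its {\em degree} is $\sum\la_i$. We extend $\phi$ by zero to the
derivations of degree zero. The $x_l\partial_{x_i}$ with $i<l$ are the
lowering operators of $\mathfrak{gl}(H)$. Hence the multiplicity of $V_\la$
in $H_1(\D)$ is the dimension of the space of characters of weight $\la$.

Let $T$ be the tensor algebra of $H$, which is the enveloping algebra of
$L$. Derivations of $L$ extend to $T$. We write $\tau\cdot f$ for the
adjoint action of $\tau\in T$ on $f\in L$. Each $f\in L$ has a unique
expression $f=\sum_z f_z\,z$ with $f_z\in T$, where $z$ runs over the
basis. Define the {\em divergence} by
\[
\dv(f\partial_z)=f_z .
\]
It preserves weights. Since
$\bigl((g\partial_u)f\bigr)_z=(g\partial_u)(f_z)+f_ug_z$, formula
\eqref{eq.bracket} gives
\begin{equation}\label{eq.cocycle}
\dv[D,E]\equiv D(\dv E)-E(\dv D)\pmod{[T,T]}
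\end{equation}
for all derivations $D,E$ of $L$, where $[T,T]$ is the linear span of the
commutators. Morita's trace is, up to sign, the composite of $\dv$ with the
projection $T\to S(H)$.

\subsection{The depth of a character}

Put $x=x_1$ and $Y=\{x_2,\dots,x_n\}$. A {\em letter} is an element
\[
u^{(a)}=\ad(x)^a(u)\qquad(u\in Y,\ a\ge0).
\]
We call $a$ its {\em order}, and say that the letter is {\em derived} if
$a\ge1$. By Lazard elimination, $L=\BQ x\oplus K$, where the ideal $K$ is
the free Lie algebra on the letters. Accordingly
\[
T=\bigoplus_{N\ge0}\A\,x^N=\bigoplus_{N\ge0}x^N\!\A ,
\]
where $\A$ is the free associative algebra on the letters.

A {\em word} is an associative product of letters, possibly empty, and a
{\em Lie monomial} is an iterated bracket of letters. The order of either
is the sum of the orders of its letters, that is, its degree in $x$.
Letters are always counted with multiplicity. The space $\D$ is spanned by
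derivations $f\partial_z$ with $f$ a Lie monomial.

We say that a character $\phi$ has {\em depth at most $j$} if
$\phi(f\partial_z)=0$ for every basis element $z$ and every Lie monomial
$f$ with more than $j$ derived letters. The following two propositions are
proved in Section \ref{sec.3}.

\begin{proposition}\label{prop.depth}
A character of weight $\la$ and degree at least two has depth at most
$(n-1)(\la_n+1)$.
\end{proposition}

\begin{proposition}\label{prop.main}
Let $\phi$ be a nonzero character of weight $\la$, degree $k$ and depth at
most $j$, where $j\ge1$. If $\la_1\ge3j^2$, then $\la=(k,0,\dots,0)$, and
$\phi$ is a multiple of the coefficient of $x^k$ in $\Tr$.
\end{proposition}

To deduce Theorem \ref{thm.1}, let $k\ge2$ and put $j=(n-1)(\la_n+1)$.
Since $\la_1\ge1$, a Lie monomial $f$ for which $f\partial_z$ has weight
$\la$ contains a derived letter. So if $\la_n=-1$, Proposition
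\ref{prop.depth} shows that there is no nonzero character of weight $\la$.
If $\la_n\ge0$ and $\la_1\ge3j^2$, the two propositions show that every
character of weight $\la$ factors through $\Tr$. In both cases $V_\la$ does
not occur in $\E_k$.

All the coordinates of a weight of $V_\la$ lie between $\la_n$ and $\la_1$,
so the theorem has the following concrete consequence.

\begin{corollary}
Let $D\in\D_k$, $k\ge2$, have weight $\mu$ and trace zero. If
\[
\max_i\mu_i\ge3(n-1)^2\bigl(\min_i\mu_i+1\bigr)^2,
\]
then $D\in[\D,\D]$.
\end{corollary}

\section{Proofs for the results of Section 2}\label{sec.3}

\subsection{Proof of Proposition \ref{prop.depth}}

Let $\phi$ be the character and $k$ its degree, and write $c=x_n$ and
$m=\la_n$. Let $f$ be a Lie monomial such that $f\partial_c$ has weight
$\la$. Then $f$ has degree $m+1$ in $c$. Suppose that, for some
$u\in Y\setminus\{c\}$, it contains $t>m+1$ derived letters of the form
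$u^{(a)}$. We claim that $\phi(f\partial_c)=0$.

Let $\tilde L$ be the free Lie algebra on $x_1,\dots,x_n$ and one more
generator $w$. Let $\rho:\tilde L\to L$ fix the $x_i$ and send $w$ to
$[x,u]$. Then $f=\rho(\tilde f)$, where $\tilde f$ has bidegree $(t,m+1)$
in $(w,c)$. Consider the action of $\mathfrak{sl}_2$ on $\tilde L$ by
linear substitutions in $w,c$. In a finite-dimensional
$\mathfrak{sl}_2$-module, every vector of positive weight lies in the image
of the raising operator. Hence $\tilde f=(w\partial_c)(\tilde h)$ for some
multihomogeneous $\tilde h$.

The derivation $D=[x,u]\partial_c$ kills $[x,u]$, so
$\rho\circ w\partial_c=D\circ\rho$. Thus $f=D(h)$ with $h=\rho(\tilde h)$,
and \eqref{eq.bracket} gives
\[
f\partial_c=[D,h\partial_c]\in[\D_1,\D_{k-1}].
\]
As $k\ge2$, this proves the claim.

Call a letter {\em ordinary} if it is not of the form $c^{(a)}$. We have
shown that, if $\phi(f\partial_c)\ne0$, then $f$ has at most $(n-2)(m+1)$
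ordinary derived letters. It therefore has at most $(n-1)(m+1)$ derived
letters in all.

Now let $z\ne c$ be a basis element, and suppose that
$\phi(f\partial_z)\ne0$. Then $f$ has degree $m$ in $c$. Applying $\phi$ to
$[c\partial_z,f\partial_c]$, we obtain
\[
\phi(f\partial_z)=\phi\bigl((c\partial_z)(f)\,\partial_c\bigr).
\]
By the Leibniz rule, $(c\partial_z)(f)$ is a combination of Lie monomials,
each of which retains all but one of the letters of $f$. So $f$ has at most
$(n-2)(m+1)+1$ ordinary derived letters, and at most
$(n-2)(m+1)+1+m=(n-1)(m+1)$ derived letters in all. \qed

\subsection{Proof of Proposition \ref{prop.main}}

We first record some relations among commuting variables. In
$\BQ[p_1,\dots,p_s]$, let $e_a$ and $\pi_a$ be the elementary symmetric
polynomials and the power sums. Let $\mathfrak s_j$ be the ideal generated
by the products of $j+1$ distinct variables, and put
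\[
\mathfrak e=(e_1,e_2,\dots)=(\pi_1,\pi_2,\dots),\qquad
\mathfrak e'=(\pi_a-\pi_1^a:\ a\ge2).
\]
Modulo $\mathfrak e'$ we have
\begin{equation}\label{eq.newton}
\prod_i(1+Xp_i)=\exp\Bigl(-\sum_{a\ge1}\frac{\pi_a(-X)^a}{a}\Bigr)
\equiv1+X\pi_1 ,
\end{equation}
so that $e_a\in\mathfrak e'$ for $a\ge2$. Superscripts will indicate
omitted variables. Thus $e^{(i)}_a$ is formed from the variables other than
$p_i$.

\begin{lemma}\label{lem.comm}
{\rm(a)} For $j\ge1$, the ideal $\mathfrak s_j+\mathfrak e'$ contains
$p_i^j\pi_a^{(i)}$ for all $a\ge1$, and $p_i^jp_l^j$ for all $i\ne l$.

{\rm(b)} For $j\ge0$, the ideal $\mathfrak s_j+\mathfrak e$ contains all
homogeneous polynomials of degree greater than $j^2$, and the ideal
$\mathfrak s_j+\mathfrak e^2$ contains all those of degree greater than
$j^2+j$.
\end{lemma}

\begin{proof}
(a) Compute modulo $\mathfrak s_j+\mathfrak e'$. From
$e_a=e_a^{(i)}+p_ie_{a-1}^{(i)}$ we get
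$e_a^{(i)}=(-p_i)^{a-1}e_1^{(i)}$ for $a\ge1$. Since
$p_ie_j^{(i)}\in\mathfrak s_j$, this gives $p_i^je_1^{(i)}=0$. Hence
$p_i^je_a^{(i)}=0$ for all $a\ge1$, which implies the first assertion.
Next, $e_a^{(i)}=e_a^{(i,l)}+p_le_{a-1}^{(i,l)}$ gives
$p_i^je_a^{(i,l)}=p_i^j(-p_l)^a$. The second assertion follows because
$p_ip_le_{j-1}^{(i,l)}\in\mathfrak s_j$.

(b) Modulo $\mathfrak s_j+\mathfrak e$ we have $e_a^{(i)}=(-p_i)^a$, and
hence $p_i^{j+1}=0$. So a nonzero monomial involves at most $j$ variables,
each with exponent at most $j$. This is the first assertion. As
$e_a\in\mathfrak s_j$ for $a>j$, a homogeneous polynomial of degree greater
than $j^2+j$ is thus congruent modulo $\mathfrak s_j$ to a sum
$\sum_{a=1}^je_aq_a$ with $\deg q_a>j^2$. Apply the first assertion to each
$q_a$.
\end{proof}

From now on, $\phi$, $\la$ and $j$ are as in Proposition \ref{prop.main}.
We put
\[
d=\la_1,\qquad b=(j-1)^2 .
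\]
The hypothesis $d\ge3j^2$ will be used through the inequalities
\begin{equation}\label{eq.ineq}
d\ge b+2j,\qquad d\ge j^2+j,\qquad d\ge3b+2 .
\end{equation}
A letter is called {\em long} if its order is at least $j$. For $a\ge1$,
set
\[
C_a=\sum_{u\in Y}u^{(a)}\partial_u\in\D_a .
\]
This derivation kills $x$ and raises the order of each letter by $a$. In
particular $C_1=\ad(x)$.

Let $F$ be a multilinear Lie polynomial in $s$ variables, and let
$u_1,\dots,u_s\in Y$, repetitions being allowed. Define a linear map
$q\mapsto F[q]$ from $\BQ[p_1,\dots,p_s]$ to $K$ by
\[
F[p_1^{a_1}\cdots p_s^{a_s}]
=F\bigl(u_1^{(a_1)},\dots,u_s^{(a_s)}\bigr).
\]
Every Lie monomial arises in this way, and $C_aF[q]=F[\pi_aq]$.

\begin{lemma}\label{lem.long}
Let $z\in Y$.

{\rm(a)} If a Lie monomial $f$ has at least two long letters, then
$\phi(f\partial_z)=0$.

{\rm(b)} If $\s$ is a word and $\ell$ is a long letter, then
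$\phi\bigl((C_a(\s)\cdot\ell)\,\partial_z\bigr)=0$ for all $a\ge1$.
\end{lemma}

\begin{proof}
By \eqref{eq.bracket},
\[
\bigl[C_a,F[q]\partial_z\bigr]=F\bigl[(\pi_a-\pi_1^a)q\bigr]\partial_z .
\]
For $s\ge2$ the derivation $F[q]\partial_z$ lies in $\D$, and for $s=1$ we
have $\mathfrak e'=0$. So the form $q\mapsto\phi(F[q]\partial_z)$ vanishes
on $\mathfrak e'$. By the assumption on the depth, it vanishes on
$\mathfrak s_j$. Now apply Lemma \ref{lem.comm}(a).
\end{proof}

Call a word {\em heavy} if it has a long letter or at least $j$ derived
letters. A word which is not heavy has order at most $b$. Let $\I$ be the
span of the elements $\s x^N$ with $\s$ heavy. Since
$x\s=\s x+C_1(\s)$, and raising an order keeps a word heavy, $\I$ is a
two-sided ideal of $T$.

Fix $y=x_2$. For $\tau\in Tx^j$, put
\[
B_\tau=(\tau\cdot y)\,\partial_y\in\D .
\]
As $\tau\cdot y\in\I$, we have
\begin{equation}\label{eq.BI}
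B_\tau(T)\subset\I .
\end{equation}
Define a linear form $\Psi$ on $T$ by
\[
\Psi(\s x^N)=
\begin{cases}
\phi\bigl((\s\cdot y^{(N)})\,\partial_y\bigr)&\text{if }N\ge j,\\
0&\text{if }N<j,
\end{cases}
\]
where $\s$ runs over the words. It vanishes outside the weight $\la$, and
$\Psi(\tau)=\phi(B_\tau)$ for $\tau\in Tx^j$.

\begin{lemma}\label{lem.trace}
The form $\Psi$ vanishes on $\I$, on $C_a(T)$ for all $a\ge1$, and on
$[T,T]$.
\end{lemma}

\begin{proof}
If $\s$ is heavy and $N\ge j$, then the Lie monomial $\s\cdot y^{(N)}$ has
two long letters or more than $j$ derived letters. This proves the first
assertion. The second follows from Lemma \ref{lem.long}(b), because
$C_a(\s x^N)=C_a(\s)x^N$. In particular, $\Psi([x,T])=0$.

For $\tau,\tau'\in Tx^j$, formula \eqref{eq.bracket} gives
$[B_\tau,B_{\tau'}]=B_{\tau''}$ with
\[
\tau''=\tau'\tau-\tau\tau'+B_\tau(\tau')-B_{\tau'}(\tau)\in Tx^j .
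\]
By \eqref{eq.BI}, we conclude that
\begin{equation}\label{eq.cyc}
\Psi(\tau\tau')=\Psi(\tau'\tau)\qquad(\tau,\tau'\in Tx^j).
\end{equation}

The space $[T,T]$ is spanned by commutators with basis elements of $H$. So
it remains to show that $\Psi([z,\tau])=0$ when $z\in Y$ and $\tau$ has
degree $d$ in $x$. Modulo $\I$, an element of degree at least $b+j$ in $x$
lies in $Tx^j$, and also in $x^jT$. Since $d\ge b+2j$, we can use this
twice, and assume that $\tau=x^j\tau'$ with $\tau'\in Tx^j$. Then
\eqref{eq.cyc} and $\Psi([x,T])=0$ give
\[
\Psi(z\tau)=\Psi(zx^j\,\tau')=\Psi(\tau'\,zx^j)=\Psi(x^j\tau'z)
=\Psi(\tau z). \qedhere
\]
\end{proof}

To compare $\phi$ with $\Psi\circ\dv$, we need to express the divergence in
terms of letters. Let $f$ be a Lie monomial. Given an occurrence $\ell$ of
a letter in $f$, use antisymmetry to move $\ell$ to the right in each
bracket containing it. This gives an expression $f=\s_\ell\cdot\ell$, where
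$\s_\ell\in\A$ is a combination of words consisting of the remaining
letters of $f$. Induction on the bracketing shows that
$f=\sum_\ell\s_\ell\,\ell$ in $T$. Therefore
\begin{equation}\label{eq.fox}
f_z=\sum_\ell\s_\ell\,\ell_z
\end{equation}
for every basis element $z$. For $z\in Y$ we have
$(u^{(a)})_z=\delta_{uz}x^a$.

\begin{lemma}\label{lem.factor}
We have $\phi=\Psi\circ\dv$ on $\D$.
\end{lemma}

\begin{proof}
(i) The derivations $f\partial_z$ with $z\in Y$. We first show that
\begin{equation}\label{eq.delta}
\phi\bigl((\s\cdot u^{(N)})\,\partial_z\bigr)=\delta_{uz}\Psi(\s x^N)
\qquad(\s\in\A,\ u\in Y,\ N\ge2j).
\end{equation}
Modulo terms with two long letters, we have
\[
\bigl[u^{(j)}\partial_y,\ (\s\cdot y^{(N-j)})\,\partial_z\bigr]\equiv
(\s\cdot u^{(N)})\,\partial_z-\delta_{uz}B_{x^j\s x^{N-j}} .
\]
Applying $\phi$ and using $\Psi([x,T])=0$, we get \eqref{eq.delta}.

Now let $f$ be a Lie monomial such that $f\partial_z$ has weight $\la$, so
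that $f$ has order $d$. If $f$ has at least two long letters or more than
$j$ derived letters, then $\phi(f\partial_z)=0$. In this case every
$\s_\ell$ lies in $\I$, so $\Psi(f_z)=0$ as well.

Otherwise, since $d>j(j-1)$, the Lie monomial $f$ has exactly one long
letter $\ell=u^{(N)}$. The other letters have total order at most $b$, so
$N\ge d-b\ge2j$. All the terms of \eqref{eq.fox} except the one indexed by
$\ell$ lie in $\I$. Hence \eqref{eq.delta} gives
\[
\Psi(f_z)=\delta_{uz}\Psi(\s_\ell x^N)=\phi(f\partial_z).
\]

(ii) The derivations $f\partial_x$. Put $\phi'=\phi-\Psi\circ\dv$. If a Lie
monomial $f$ has more than $j$ derived letters, then $f_x\in\I$ by
\eqref{eq.fox}, so $\phi'(f\partial_x)=0$.

Next take $f=C_{a'}(h)$ with $h\in K$ and $a'\ge1$. The commutator
$[C_a,f\partial_x]$ differs from $C_a(f)\partial_x$ by derivations treated
in (i). Since $\dv C_a=(n-1)x^a$, formula \eqref{eq.cocycle} and Lemma
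\ref{lem.trace} give
\begin{align*}
\phi'\bigl(C_a(f)\partial_x\bigr)
&=-\Psi\bigl(\dv[C_a,f\partial_x]\bigr)\\
&=-\Psi\bigl(C_a(f_x)\bigr)
+(n-1)\sum_{i=0}^{a-1}\Psi\bigl(C_{a'}(x^ihx^{a-1-i})\bigr)=0 .
\end{align*}
Thus each form $q\mapsto\phi'(F[q]\partial_x)$ vanishes on
$\mathfrak s_j+\mathfrak e^2$. In weight $\la$, the polynomial $q$ has
degree $d+1>j^2+j$. Lemma \ref{lem.comm}(b) finishes the proof.
\end{proof}

\begin{lemma}\label{lem.inv}
Let $g$ be a Lie monomial, and let $\tau\in T$ have degree at least $2b+3$
in $x$. Then $\Psi\bigl((g\partial_x)(\tau)\bigr)=0$.
\end{lemma}

\begin{proof}
Put $D=g\partial_x$. Either $D\in\D$, or $g\in Y$ and $D$ is a lowering
operator. In both cases $\phi([D,\D])=0$.

Let $\J$ be the right ideal spanned by the $\s x^N$ with $\s$ of order at
least $b+2$. The derivation $D$ preserves $\A$ and lowers the order by at
most one. Words of order greater than $b$ are heavy, so
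\[
D(\J)\subset\I .
\]
By the assumption on its degree, $\tau\in\J+Tx^{b+2}$. We may therefore
assume that $\tau\in Tx^{b+2}$. As $b+2\ge j$, the derivation $B_\tau$ is
defined, and \eqref{eq.fox} shows that $\dv B_\tau\equiv\tau$ modulo $\J$.
Now Lemma \ref{lem.factor}, \eqref{eq.cocycle} and \eqref{eq.BI} give
\[
0=\phi([D,B_\tau])
=\Psi\bigl(D(\dv B_\tau)\bigr)-\Psi\bigl(B_\tau(\dv D)\bigr)
=\Psi(D\tau). \qedhere
\]
\end{proof}

We can now prove Proposition \ref{prop.main}. By the
Poincar\'e--Birkhoff--Witt theorem, symmetrization is a linear isomorphism
\[
\sym:\ S(L)=\BQ[x]\otimes S(K)\longrightarrow T ,
\]
and it commutes with every derivation of $L$. Put $\bar\Psi=\Psi\circ\sym$.
We claim that
\begin{equation}\label{eq.claim}
\bar\Psi(x^Ng_1\cdots g_t)=0
\end{equation}
for all $N\ge0$, $t\ge1$ and Lie monomials $g_1,\dots,g_t$. We may assume
that the product has weight $\la$. We use descending induction on $N$,
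there being nothing to prove for $N>d$.

Suppose first that $g_1\cdots g_t$ has order greater than $b$. Varying the
orders of its letters, we obtain, as before, a linear map $q\mapsto G[q]$
from polynomials to $S(K)$ with $C_aG[q]=G[\pi_aq]$. By Lemma
\ref{lem.trace}, the form $q\mapsto\bar\Psi(x^NG[q])$ vanishes on
$\mathfrak e$. It also vanishes on $\mathfrak s_{j-1}$, because a product
of letters and copies of $x$ containing $j$ derived letters lies in $\I$.
So \eqref{eq.claim} follows from Lemma \ref{lem.comm}(b), with $j-1$ in
place of $j$.

Suppose now that $g_1\cdots g_t$ has order at most $b$. Then
$x^{N+1}g_2\cdots g_t$ has degree at least $d+1-b\ge2b+3$ in $x$, by
\eqref{eq.ineq}. Applying Lemma \ref{lem.inv} to $D=g_1\partial_x$, we get
\[
(N+1)\,\bar\Psi(x^Ng_1\cdots g_t)
+\bar\Psi\bigl(x^{N+1}D(g_2\cdots g_t)\bigr)=0 .
\]
The second term is zero if $t=1$. If $t>1$, it vanishes by the induction
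hypothesis, since $D(K)\subset K$. This proves \eqref{eq.claim}.

By Lemma \ref{lem.factor}, $\Psi\ne0$. Hence $\la$ is the weight of a power
of $x$, that is, $\la=(k,0,\dots,0)$. The corresponding weight space of $T$
is $\BQ x^k$, so $\phi=\Psi\circ\dv$ is a multiple of the coefficient of
$x^k$ in $\Tr$. \qed

\medskip
The square in Theorem \ref{thm.1} comes from Lemma \ref{lem.comm}. A
positive answer to the following question would give Morita's conjecture on
an open cone of weights.

\begin{question}
Is there a constant $c_n$ such that $\la_1\le c_n(\la_n+1)$ whenever
$V_\la$ occurs in some $\E_k$?
\end{question}

\section{Proof of Theorem \ref{thm.2}}

Each $\gamma_iL'$ is stable under all derivations of $L$. Thus
$\D^i=\Hom(H,\gamma_iL')$ is an ideal of $\D=\D^1$, and
\[
\Der^+(L/\gamma_{j+1}L')=\D/\D^{j+1}.
\]
Let $Q$ be the abelianization of this Lie algebra, and let $Q^i$ be the
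image of $\D^i$ in $Q$. For $f,g\in L'$, the element
$[f,g]_z=fg_z-gf_z$ maps to zero in $S(H)$. So $\Tr$ induces surjections
$Q_k\to S^kH$.

A Lie monomial with more than $j$ derived letters lies in
$\gamma_{j+1}L'$. Hence a character which factors through $Q$ has depth at
most $j$. In view of Proposition \ref{prop.main}, it suffices to prove that
\begin{equation}\label{eq.row}
\la_1\ge k-j^2-j\qquad\text{whenever $V_\la$ occurs in $Q_k$,}
\end{equation}
since the right hand side is at least $3j^2$ when $k\ge5j^2$.

Write $P=S(H)$. Under the adjoint action, $M=L'/\gamma_2L'$ is a $P$-module
generated by $\Lambda^2H$. The iterated bracket maps $M^{\otimes i}$ onto
$\gamma_iL'/\gamma_{i+1}L'$. We obtain a $\GL(H)$-equivariant surjection
\begin{equation}\label{eq.surj}
P^{\otimes i}\otimes(\Lambda^2H)^{\otimes i}\otimes H^*
\longrightarrow Q^i/Q^{i+1}.
\end{equation}
For $v\in H$, let $v_1,\dots,v_i$ be its copies in the factors of
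$P^{\otimes i}$, and put $\Delta(v)=v_1+\dots+v_i$. On
$\gamma_iL'/\gamma_{i+1}L'$, the operator $\ad(v)$ is induced by
multiplication by $\Delta(v)$.

For $a\ge1$, let $R\in\D_a$ be the derivation with $R(z)=v^a\cdot z$ for
all $z\in H$. Its action on $M$ is $P$-linear, because $R(H)\subset L'$.
The Leibniz rule gives $R([z,z'])\equiv v^a\cdot[z,z']$ modulo
$\gamma_2L'$. So $R$ acts on $M$ as multiplication by $v^a$, and its action
on $\gamma_iL'/\gamma_{i+1}L'$ is induced by multiplication by
$v_1^a+\dots+v_i^a$.

Let $f\in\gamma_iL'$, let $z$ be a basis element, and let $\alpha$ be the
coefficient of $z$ in $v$. For each basis element $z'$ we have
\[
(f\partial_z)(v^a\cdot z')\equiv
\delta_{zz'}\,v^a\cdot f+\alpha\,[v^{a-1}\cdot f,\,z']
\pmod{\gamma_{i+1}L'} .
\]
Therefore
\[
[R,f\partial_z]\equiv
\bigl(R(f)-v^a\cdot f\bigr)\partial_z-\alpha\ad(v^{a-1}\cdot f)
\pmod{\D^{i+1}} .
\]
The last term is a commutator, since $\ad(h)=[h\partial_x,\ad(x)]$ for
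$h\in L'$. It follows that, in \eqref{eq.surj}, we may replace
$P^{\otimes i}$ by its quotient $\bar P_i$ by the ideal generated by
\[
v_1^a+\dots+v_i^a-\Delta(v)^a\qquad(v\in H,\ a\ge2).
\]

By \eqref{eq.newton}, we have $\prod_t(X-v_t)=X^{i-1}(X-\Delta(v))$ over
$\bar P_i$. Hence
\[
v_t^i=\Delta(v)\,v_t^{i-1}\qquad(1\le t\le i).
\]
The powers $v^i$ span $S^iH$. So, regarded as a $P$-module through
$\Delta$, the ring $\bar P_i$ is generated by its elements of degree at
most $i-1$ in each factor. The degree $k$ part of $Q^i/Q^{i+1}$ is thus a
quotient of a direct sum of modules
\[
S^NH\otimes H^{\otimes(r+2i)}\otimes H^*,\qquad
r\le i(i-1),\quad N=k+1-r-2i .
\]
By Pieri's rule, each of their constituents has
$\la_1\ge N-1\ge k-i^2-i$. Since $Q^1=Q$ and $Q^{j+1}=0$, this proves
\eqref{eq.row}, and with it Theorem \ref{thm.2}. \qed

\end{document}
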